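\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\THH}{\mathit{THH}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CalC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\BAR}{\operatorname{Bar}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Hopf algebra structure on $\THH$ of $E_n$ ring spectra]
{Hopf algebra structure on topological Hochschild homology of $E_n$ ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
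We determine how much commutativity is needed for topological Hochschild
homology to be a Hopf algebra. The spectrum $\THH(R)$ is a coalgebra over $R$
when $R$ is an $E_3$ ring spectrum, and a Hopf algebra in the homotopy category
when $R$ is an $E_4$ ring spectrum. Neither bound can be lowered. For connective
$R$, the theorem of Angeltveit and Rognes that a flat B\"okstedt spectral
sequence is one of Hopf algebras holds already for $E_2$ ring spectra. Flatness
is automatic when the cohomology of $R$ is cyclic, but cannot be omitted in
general. We show this by computing the mod~$2$ homology algebra of $\THH(j)$ for
the real image-of-$J$ spectrum, the case left open by Angeltveit and Rognes.
\end{abstract}

\maketitle

\section{Introduction}

The trace method approach to the algebraic $K$-theory of a ring spectrum $R$
starts from its topological Hochschild homology $\THH(R)$. The mod~$p$ homology
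of this spectrum is usually reached through the B\"okstedt spectral sequence
$$
E^2_{**}(R)=HH_*(H_*(R))\Longrightarrow H_*(\THH(R))\,.
$$
If $R$ is commutative, then $\THH(R)$ is a Hopf algebra over $R$ in the homotopy
category \cite[IX.3.4]{EKMM}. Angeltveit and Rognes \cite[Theorem 4.5]{AR} proved
that the spectral sequence inherits this structure, provided that each of its
terms is flat over $H_*(R)$. The coproduct then leaves very little room for
differentials.

Both hypotheses exclude natural examples. The spectra $BP$ and
$BP\langle m\rangle$ for $m\ge4$ are not commutative \cite{La,Se}, although $BP$
is an $E_4$ ring spectrum \cite{BM13} and each $BP\langle m\rangle$ has an $E_3$
form \cite{HW}. The question of whether an $E_n$ structure, for some finite $n$,
gives a coproduct or a Hopf algebra structure is mentioned and set aside in
\cite[\S4]{AR}. Flatness fails for the real image-of-$J$ spectrum $j$ at $p=2$,
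and for that reason $H_*(\THH(j))$ is not determined in \cite{AR}. This paper
deals with both hypotheses.

The commutativity question has three answers. The table gives the least $n$ for
which the structure exists for every $E_n$ ring spectrum $R$ of the stated kind.
\begin{center}
\smallskip
\begin{tabular}{l|c|l}
Structure & $n$ & Reference\\ \hline
Hopf algebra spectral sequence ($R$ connective, all terms flat) & $2$ & \ref{t:ss}\\
$R$-coalgebra on $\THH(R)$, with counit retracting the unit & $3$ & \ref{t:hopf}(a), \ref{t:E2}\\
$R$-Hopf algebra on the ring spectrum $\THH(R)$ & $4$ & \ref{t:hopf}(b), \ref{t:E3}
\end{tabular}
\smallskip
\end{center}
The first line has no meaning for $n=1$, when $HH_*(H_*(R))$ need not be an
algebra. For $E_3$ ring spectra it holds without connectivity, so it contains
the spectral sequence theorem of \cite{AR}.

In Section~2 we show that $\THH(R)$ is a comodule over the bar construction $B$
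on the augmented $R$-algebra $R\wedge R$, for every $E_2$ ring spectrum $R$. An
$E_3$ structure identifies this comodule with $B$ itself, and in Section~3 we see
that an $E_4$ structure makes the identification multiplicative. In Section~4 we
compare the spectral sequences of $B$ and $\THH(R)$. They can only differ through
a differential into filtration zero, and flatness rules this out. We also show,
in Theorem~\ref{t:cyclic}, that no flatness hypothesis is needed when $H^*(R)$ is
a cyclic module over the Steenrod algebra. This covers $BP$ and the $E_3$ forms
of $BP\langle m\rangle$ at all primes and heights.

Section~5 contains the examples showing that the bounds are sharp. For instance,
there is a connective $E_3$ ring spectrum $R$ with a class $x\in\pi_{10}R$ for
which
$$
(\sigma x)^2\equiv\eta^2\bar\kappa \quad\text{in }\pi_{22}\THH(R)\,,
$$
modulo multiples of $x$, and this prevents any counit from being multiplicative.

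In Section~6 we turn to $j$. Its homology is the tensor product of $H_*(\tmf)$
and a square-zero extension $\F_2\oplus V$, with $V$ of dimension~$17$. We prove
in Theorem~\ref{t:j} that its B\"okstedt spectral sequence collapses at the
$E^2$-term, and that there is an algebra isomorphism
$$
H_*(\THH(j))\cong H_*(\THH(\tmf))\otimes HH_*(\F_2\oplus V)\,.
$$
Neither this algebra nor the $E^2$-term admits any $H_*(j)$-Hopf algebra
structure. So the theorem of \cite{AR} becomes false if flatness is simply
dropped.

The difference between $B$ and $\THH(R)$ is a form of the known dependence of
factorization homology on the framing of the circle. For Thom spectra it is the
twist by $\eta$ of Blumberg, Cohen and Schlichtkrull \cite{BCS}; see also Klang
\cite{Kl}. Devalapurkar, Hahn, Lawson, Senger and Wilson \cite{DHLSW} obtain an
augmentation $\THH(R)\to R$ from an additional framed structure on $R$, and
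Cranford \cite{Cr} identifies the relative $\THH$ of certain Thom spectra as a
coalgebra. Bar constructions on augmented $E_n$-algebras are studied in
\cite{BM11} and \cite[5.2]{HA}. For the image-of-$J$ spectrum at odd primes, the
mod~$(p,v_1)$ homotopy of $\THH$ is computed in \cite{AK,Ho,LL}. At $p=2$, Lee
and Levy \cite{LL} treat the non-connective variant $j_\zeta$, rather than $j$.

Three points remain open. The examples of Section~5 are $2$-primary, and we do
not determine the bounds after inverting~$2$. For non-connective $E_2$ ring
spectra we only have the criterion of Proposition~\ref{p:criterion}. Finally, we
do not resolve the comodule extensions in $H_*(\THH(j))$.

Throughout, $H=H\F_p$, homology has coefficients in $\F_p$, and $A_*=H_*(H)$ is
the dual of the Steenrod algebra $A$. We write $P(-)$ and $E(-)$ for polynomial
and exterior algebras.

\section{Topological Hochschild homology as a comodule}

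We use $\infty$-categories as in \cite{HA}. Let $R$ be an $E_n$ ring spectrum
with $n\ge2$, and let $\CalC=\CalC_R$ be its category of right modules. The
functor $R\mapsto\CalC_R$ is symmetric monoidal, so $\CalC$ is an
$E_{n-1}$-algebra in presentable stable $\infty$-categories
\cite[4.8.5.16, 7.1.2.6]{HA}. We write $\wedge_R$ for the first of its $n-1$
products, and $\one$ for the unit. The homotopy category $h\CalC$ is braided for
$n\ge3$ and symmetric for $n\ge4$.

The free functor $F$ from spectra to $\CalC$ is monoidal. Its right adjoint, the
forgetful functor $U$, is lax monoidal and preserves colimits. The ring $U\one$
is $R$, and we form $\THH(R)$ using this associative multiplication. (The
associative multiplications underlying an $E_n$ structure are all equivalent.)

Let $C=FR$, an algebra in $\CalC$ with underlying spectrum $R\wedge R$. The
counit of the adjunction is an augmentation $\epsilon\colon C\to\one$. Since
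$\CalC$ is tensored over spectra and $\wedge_R$ is bilinear, a left or right
$C$-module in $\CalC$ is the same as an object of $\CalC$ with a left or right
$R$-action. Let ${}_\epsilon\one$, $\one_\epsilon$ and ${}_\epsilon\one_\epsilon$
be the left module, right module and bimodule obtained from $\epsilon$. Then
\begin{equation}\label{e:unit}
{}_\epsilon\one\wedge_R\one_\epsilon\simeq{}_\epsilon\one_\epsilon
\qquad\text{and}\qquad
U({}_\epsilon\one_\epsilon)\simeq R
\end{equation}
as bimodules. The second equivalence holds because the ring map
$R\to UFR\to U\one=R$ is the identity.

For a left $C$-module $M$, let $G_\bullet(M)=\BAR_\bullet(\one_\epsilon,C,M)$ be
the two-sided bar construction, with realization $G(M)=\one\wedge_CM$. Put
$B_\bullet=G_\bullet({}_\epsilon\one)$ and $B=|B_\bullet|$. The bimodule map
$C\to{}_\epsilon\one\wedge_R\one_\epsilon$ gives a natural map
\begin{equation}\label{e:rho}
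\rho_M\colon G(M)\simeq\one\wedge_CC\wedge_CM\longrightarrow B\wedge_RG(M)\,.
\end{equation}
For $M={}_\epsilon\one$ this is the usual coproduct $\psi_B$ on the bar
construction. With the counit
$\epsilon_B\colon\one\wedge_C\one\to\one\wedge_\one\one=\one$ it makes $B$ a
coherently coassociative coalgebra \cite[5.2.2]{HA}, and $\rho_M$ makes $G(M)$ a
$B$-comodule. The inclusion of $0$-simplices $\iota\colon\one\to B$ is a section
of $\epsilon_B$. For a free module $M=C\wedge_RX$ we have $G(M)=X$ and
$\rho_M=\iota\wedge\id$.

Let $\Phi(M)=U(\one_\epsilon\wedge_RM)$. This is an $R$-bimodule, with the left
action coming from $M$ and the right action from $\one_\epsilon$.

\begin{lem}\label{l:Phi}
The functor $\Phi$ is an equivalence from left $C$-modules in $\CalC$ to
$R$-bimodules in spectra. There is a natural equivalence of simplicial spectra
$$
UG_\bullet(M)\simeq\THH_\bullet(R;\Phi M)\,.
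$$
\end{lem}

\begin{proof}
The functor $X\mapsto U(\one_\epsilon\wedge_RX)$ from $\CalC$ to right
$R$-modules preserves colimits, and takes the compact generator $\one$ to the
free module $R$. Its underlying functor to spectra is $U$, so on the graded
endomorphisms of these generators it induces the identity of $\pi_*R$. Hence it
is an equivalence. Passing to objects with a left $R$-action gives $\Phi$.

By bilinearity,
$\one\wedge_RC^{\wedge_Rq}\wedge_RM\simeq(\one\wedge_RM)\wedge R^{\wedge q}$.
Here the first face map is the right action on $\one_\epsilon$, the last is the
left action on $M$, and the others multiply adjacent copies of $R$. This is the
usual identification of a two-sided bar construction with a cyclic bar
construction. Now apply $U$.
\end{proof}

\begin{defn}
Let $N=\Phi^{-1}(R)$ correspond to the diagonal bimodule. It is a left $C$-module
with underlying object $\one$. Let $T_\bullet=G_\bullet(N)$, $T=|T_\bullet|$ and
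$\rho=\rho_N\colon T\to B\wedge_RT$.
\end{defn}

Thus $UT_\bullet\simeq\THH_\bullet(R)$, and $\THH(R)$ is a $B$-comodule. The
module $N$ need not be equivalent to ${}_\epsilon\one$, because the factors of
$\one_\epsilon\wedge_R{}_\epsilon\one$ occur in the order opposite to that in
\eqref{e:unit}.

\begin{lem}\label{l:theta}
If $n\ge3$, then $N\simeq{}_\epsilon\one$. Hence there is a simplicial
equivalence $T_\bullet\simeq B_\bullet$ whose realization $\theta\colon T\to B$
is a map of $B$-comodules under $\one$.
\end{lem}

\begin{proof}
The braiding is an equivalence between two colimit-preserving functors
$\CalC\otimes\CalC\to\CalC$. Evaluating it on the $R$-bimodule object
$\one_\epsilon\boxtimes{}_\epsilon\one$ gives an equivalence of bimodules
$\one_\epsilon\wedge_R{}_\epsilon\one\simeq{}_\epsilon\one\wedge_R\one_\epsilon$.
By \eqref{e:unit} we get $\Phi({}_\epsilon\one)\simeq R$. On underlying objects
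the equivalence is the braiding of the unit with itself, which is homotopic to
the identity. Apply Lemma~\ref{l:Phi}.
\end{proof}

\begin{lem}\label{l:natural}
{\rm(a)} An $E_2$ ring map $f\colon R\to R'$ induces maps $f_!B\to B'$ and
$f_!T\to T'$ that respect $\psi_B$, $\epsilon_B$ and $\rho$. Here $f_!$ is base
change, and the second map lifts $\THH(f)$. If $f$ is an $E_3$ ring map, then
they also respect $\theta$.

{\rm(b)} For a smash product $R\wedge R'$, these objects and structure maps are
the external products of those for $R$ and $R'$.
\end{lem}

\begin{proof}
The functor $f_!$ is monoidal and preserves colimits, and it respects the
braiding when $f$ is an $E_3$ map. There is a map of augmented algebras
$f_!C\to C'$. The projection formula
$\one\wedge_Rf^*X\simeq f^*(\one\wedge_{R'}X)$ gives $\Phi f^*\simeq f^*\Phi'$,
so the bimodule map $R\to R'$ determines a module map $f_!N\to N'$. All the
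constructions above are natural in these data, which proves (a).

For (b), we have $\CalC_{R\wedge R'}=\CalC_R\otimes\CalC_{R'}$, with the product
and braiding formed factorwise, and $U(X\boxtimes X')=UX\wedge UX'$. Hence the
algebra $C$ and the module $N$ for $R\wedge R'$ are external products. So are
the bar constructions, since geometric realization commutes with $\boxtimes$.
\end{proof}

\section{Hopf algebra structure on $\THH$}

Now let $n\ge3$. We regard $R$ as an associative algebra in $E_{n-1}$ ring
spectra, with multiplication $\mu\colon R\wedge R\to R$. Then
$\mu_!(X\boxtimes Y)$ is the last product of $\CalC$, which is equivalent to
$X\wedge_RY$. Lemma~\ref{l:natural} gives products
$$
\phi_B\colon B\wedge_RB\to B\qquad\text{and}\qquad\phi_T\colon T\wedge_RT\to T\,,
$$
associative and unital in $h\CalC$. The second lifts the usual product on
$\THH(R)$.

\begin{prop}\label{p:B}
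If $R$ is an $E_3$ ring spectrum, then $B$ is a Hopf algebra in $h\CalC$, and
$\rho\colon T\to B\wedge_RT$ is an algebra map.
\end{prop}

\begin{proof}
Lemma~\ref{l:natural}, applied to the $E_2$ map $\mu$ and the unit $S\to R$,
says that $\psi_B$, $\epsilon_B$ and $\rho$ are algebra maps. Here tensor
products of algebras are formed with the interchange map expressing that $\mu_!$
is monoidal, that is, with the braiding. So $B$ is a bialgebra.

For the antipode we use an argument familiar from the theory of Hopf monads
\cite{BLV}. Consider
$$
s_M=(\phi_B\wedge\id)(\id\wedge\rho_M)\colon B\wedge_RG(M)\to B\wedge_RG(M)\,.
$$
This is a natural transformation of colimit-preserving functors of $M$. It is
the identity on free modules, since there $\rho_M=\iota\wedge\id$. So it is
always an equivalence. For $M={}_\epsilon\one$ it is the shear map of $B$, and a
bialgebra with invertible shear map has an antipode.
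\end{proof}

\begin{thm}\label{t:hopf}
{\rm(a)} Let $R$ be an $E_3$ ring spectrum. Then $\THH(R)$ is naturally a
coherently coassociative, counital coalgebra in $R$-modules, whose counit
$\epsilon_T\colon\THH(R)\to R$ is a retraction of the unit. Together with the
usual product, this is a Hopf algebra structure in $h\CalC$ if and only if
$\epsilon_T$ is multiplicative.

{\rm(b)} Let $R$ be an $E_4$ ring spectrum. Then $\THH(R)$, with its usual unit
and product, is naturally a Hopf algebra in the homotopy category of
$R$-modules.
\end{thm}

\begin{proof}
Transport the coalgebra structure of $B$ along $\theta$, so that
$\epsilon_T=\epsilon_B\theta$. Since $\theta$ is a comodule map,
\begin{equation}\label{e:theta}
\theta=(\id\wedge\epsilon_B)\,\psi_B\,\theta=(\id\wedge\epsilon_T)\,\rho\,.
\end{equation}
If $\epsilon_T$ is multiplicative, then so is $\theta$, by
Proposition~\ref{p:B}, and $T$ is isomorphic to the Hopf algebra $B$. The
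converse is part of the definition of a Hopf algebra. This proves (a).

In case (b) the map $\mu$ is an $E_3$ ring map. Lemma~\ref{l:natural} then gives
$\theta\phi_T=\phi_B(\theta\wedge\theta)$.
\end{proof}

\begin{rem}
For commutative $R$, the map \eqref{e:rho} is induced by the pinch map of the
circle, so we recover the structure of \cite[Theorem 3.9]{AR}. Part (a) also
shows that the unit $R\to\THH(R)$ splits for every $E_3$ ring spectrum. This
splitting appears as a separate hypothesis in \cite[\S5]{AuRi}.
\end{rem}

\section{The B\"okstedt spectral sequence}

Let $R$ be an $E_2$ ring spectrum, so that $\Lambda=H_*(R)$ is graded
commutative. For $X$ in $\CalC$ we write $H_*(X)$ for $H_*(UX)$. This is the
graded group of maps from the unit to $H\wedge X$ in the monoidal category of
$H\wedge R$-modules, so its left and right $\Lambda$-actions agree. The K\"unneth
map
$$
H_*(X)\otimes_\Lambda H_*(Y)\to H_*(X\wedge_RY)
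$$
is an isomorphism if $H_*(X)$ is flat, since both sides are then homology
theories in $Y$ that agree on $\one$.

The B\"okstedt spectral sequence $E^r=E^r_{**}(R)$ is that of the skeleton
filtration of $T_\bullet$. By \cite[Proposition 4.3]{AR} it is a spectral
sequence of $A_*$-comodule algebras, with the shuffle product on
$E^2=HH_*(\Lambda)$. If $E^2$ is flat over $\Lambda$, then it is an
$A_*$-comodule $\Lambda$-Hopf algebra. The coproduct $\psi$ is induced by
deconcatenation of Hochschild chains, and the counit $\epsilon$ is the
projection to filtration zero \cite[\S2]{AR}.

\begin{prop}\label{p:criterion}
Let $R$ be an $E_2$ ring spectrum. Suppose for each $2\le r\le r_0$ that $E^r$ is
flat over $\Lambda$ and that $d^r\colon E^r_{r,*}\to E^r_{0,*}$ is zero. Then for
each such $r$ the term $E^r$ inherits an $A_*$-comodule $\Lambda$-Hopf algebra
structure from $E^2$, and $d^r$ respects it.
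\end{prop}

\begin{proof}
Let $(\bar E^r,\bar d^r)$ be the homology spectral sequence of $B_\bullet$. We
have $H_*(C)=\Lambda\otimes\Lambda$, which is free over $\Lambda$. Both $H_*(N)$
and $H_*({}_\epsilon\one)$ are $\Lambda$, with $H_*(C)$ acting through
multiplication. For $N$ this holds because $\Phi(N)=R$ and $\Lambda$ is
commutative. Hence $H_*(B_\bullet)$ and $H_*(T_\bullet)$ are both the Hochschild
simplicial module of $\Lambda$, and $\bar E^2=E^2$.

Let $D_\bullet$ be the diagonal of
$\BAR_\bullet(\one_\epsilon,C,\BAR_\bullet(C,C,N))$. The augmentation of the
inner bar construction, and the map $\epsilon$ on the middle copy of $C$, give
simplicial maps
$$
T_\bullet\xleftarrow{\ \pi\ }D_\bullet\xrightarrow{\ \psi'\ }
B_\bullet\wedge_RT_\bullet\,.
$$
In homology these are obtained by tensoring the commutative algebra $\Lambda$
with $S^1\leftarrow d'S^1\to S^1\vee S^1$. Here $d'S^1$ is the circle with two
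compatibly oriented edges, the left map collapses the second edge, and the right
map identifies the two vertices. So $\pi$ is an isomorphism from the $E^2$-term
on.

Let ${}'E^r$ be the spectral sequence of $B_\bullet\wedge_RT_\bullet$. The
Eilenberg--Zilber map induces pairings
$sh\colon\bar E^r\otimes_\Lambda E^r\to{}'E^r$ that commute with the
differentials. For $r=2$ this is an isomorphism, by flatness, and
$sh^{-1}\psi'\pi^{-1}=\psi$ by \cite[Proposition 2.3]{AR}.

Suppose inductively that $\bar E^r=E^r$ as subquotients of $E^2$, that $sh$ is an
isomorphism at this term, and that $\psi=sh^{-1}\psi'\pi^{-1}$ makes $E^r$ a Hopf
algebra. All three maps commute with differentials, so
\begin{equation}\label{e:coleibniz}
\psi d^r=(\bar d^r\otimes1+1\otimes d^r)\psi\,,
\end{equation}
with the usual signs. Applying $1\otimes\epsilon$ gives
$$
d^r=\bar d^r+(1\otimes\epsilon d^r)\psi\,.
$$
By hypothesis $\epsilon d^r=0$. Therefore $d^r=\bar d^r$, and
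\eqref{e:coleibniz} says that $d^r$ is a coderivation. It is also a derivation
and a comodule map, so $E^r$ is a differential bialgebra in $A_*$-comodules. Its
filtration zero part is $\Lambda$, so its antipode is given by the usual
recursion on the filtration, and commutes with $d^r$.

It follows that $\bar E^{r+1}=E^{r+1}$. If this term is flat, then $E^r$ is a sum
of bounded below complexes of flat modules with flat homology, and so
$H(E^r\otimes_\Lambda E^r)\cong E^{r+1}\otimes_\Lambda E^{r+1}$. Thus $sh$ is an
isomorphism at the next term, and the Hopf algebra structure passes to it.
\end{proof}

\begin{thm}\label{t:ss}
{\rm(a)} Let $R$ be a connective $E_2$ ring spectrum, or an arbitrary $E_3$ ring
spectrum. If every $E^r_{**}(R)$ with $r\ge2$ is flat over $\Lambda$, then the
B\"okstedt spectral sequence is a spectral sequence of $A_*$-comodule
$\Lambda$-Hopf algebras.

{\rm(b)} Let $R$ be an $E_4$ ring spectrum. If $H_*(\THH(R))$ is flat over
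$\Lambda$, then it is an $A_*$-comodule $\Lambda$-Hopf algebra.
\end{thm}

\begin{proof}
For (a) we must show that no differential hits filtration zero. If $R$ is an
$E_3$ ring spectrum, then the simplicial map $T_\bullet\simeq B_\bullet\to\one$
splits off that filtration.

Suppose instead that $R$ is connective. Write $E^r_{0,*}=\Lambda/J$, where $J$ is
the ideal of classes hit by earlier differentials. These differentials raise the
internal degree, so $J$ lies in positive degrees. The module $\Lambda/J$ is a
summand of $E^r$, hence flat. Therefore
$$
J/J^2=\operatorname{Tor}_1^\Lambda(\Lambda/J,\Lambda/J)=0\,.
$$
Looking at a nonzero class of least degree, we conclude that $J=0$.

Part (b) follows from Theorem~\ref{t:hopf}(b) and the K\"unneth isomorphism.
\end{proof}

In many cases the Steenrod algebra forces flatness. The following is a variant
of an argument of Milnor and Moore \cite[\S4]{MM}.

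\begin{lem}\label{l:free}
Let $\Lambda\subset A_*$ be an $A_*$-comodule subalgebra. Every bounded below
$\Lambda$-module $M$ in $A_*$-comodules is free over $\Lambda$.
\end{lem}

\begin{proof}
Let $\bar M=\F_p\otimes_\Lambda M$ and choose a linear section
$s\colon\bar M\to M$. The induced map $\Lambda\otimes\bar M\to M$ is onto,
because $\Lambda$ is connected. Compose it with the coaction and the projection
$M\to A_*\otimes M\to A_*\otimes\bar M$. The composite takes $\lambda\otimes m$
to $\lambda\otimes m+\sum_i\lambda a_i\otimes m_i$, with $|m_i|<|m|$. It is
therefore injective.
\end{proof}

\begin{thm}\label{t:cyclic}
Let $R$ be a connective $E_2$ ring spectrum such that $H^*(R)$ is a nonzero
cyclic $A$-module. Then $E^r_{**}(R)$ is a spectral sequence of $A_*$-comodule
$\Lambda$-Hopf algebras. If $R$ is an $E_3$ ring spectrum, then $H_*(\THH(R))$ is
an $A_*$-comodule $\Lambda$-Hopf algebra as well.
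\end{thm}

\begin{proof}
We have $\pi_0R/p=\F_p$, so Postnikov truncation gives a map $i\colon R\to H$ of
$E_2$, respectively $E_3$, ring spectra. It is onto in cohomology, so
$i_*\colon\Lambda\to A_*$ is injective. By Lemma~\ref{l:free} all the terms
$E^r$, and the modules $H_*(B)$ and $H_*(T)$, are free. The first claim follows
from Theorem~\ref{t:ss}(a).

In the $E_3$ case $H_*(B)$ is a Hopf algebra by Proposition~\ref{p:B}. The counit
$\epsilon_T$ is natural for $i$, and is multiplicative for $H$ by
Theorem~\ref{t:hopf}(b). Since $i_*$ is injective, the counit for $R$ is
multiplicative in homology. Now \eqref{e:theta} shows that
$\theta_*\colon H_*(T)\to H_*(B)$ is an algebra isomorphism.
\end{proof}

The theorem applies to $BP$ and to the $E_3$ forms of all the
$BP\langle m\rangle$. For these spectra the Hopf algebra structure of
\cite[Theorem 5.12(b)]{AR} was conditional on strict commutativity.

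\section{Two counterexamples}

We now show that the bounds in Theorem~\ref{t:hopf} are sharp. We use the
following facts about $\bar\kappa\in\pi_{20}S$ and $\tmf$; see
\cite[Chapters 9 and 11]{BR}. The class $\eta^2\bar\kappa$ has nonzero image in
$\pi_{22}\tmf$, and $\pi_{11}\tmf=0$. In particular $\eta\bar\kappa$ is not
divisible by $2$ in $\pi_{21}S$.

For an $E_k$ ring spectrum $R$, we identify $\THH(R)$ with the factorization
homology of $S^1\times\R^{k-1}$, as an $E_{k-1}$ ring spectrum
\cite[5.5.3.11]{HA}, \cite{AF}. The circle acts by rotation, through $E_{k-1}$
ring maps. We always include a sphere $S^d$ stably in $S^d_+$ as the fiber of
$S^d_+\to S^0$. The circle action then defines an operator
$\sigma\colon\pi_mR\to\pi_{m+1}\THH(R)$, which vanishes on the image of
$\pi_*S$.

Let $P_a^b=\R P^b/\R P^{a-1}$. The quadratic part of the free $E_k$ ring spectrum
on $S^m$ is
$$
D^k(S^m)=S^{k-1}_+\wedge_{\Sigma_2}(S^m\wedge S^m)\simeq\Sigma^mP_m^{m+k-1}\,.
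$$
Let $b_k\colon S^{k-1}\wedge S^{2m}\to S^{k-1}_+\wedge S^{2m}\to D^k(S^m)$ be the
Browder bracket of the generator with itself.

\begin{lem}\label{l:attach}
Up to sign, $b_k$ is the attaching map of the top cell of $\Sigma^mP_m^{m+k}$.
\end{lem}

\begin{proof}
The attaching map in $P_m^{m+k}$ is the composite
$$
S(\R^k\oplus\R^m)\to S(\R^k\oplus\R^m)/S(\R^m)\cong S^{k-1}_+\wedge S^m
\to P_m^{m+k-1}\,.
$$
The first map has degree $\pm1$ on the top cell. Its projection to $S^m$ is
null, since it factors through the disc $S(\R^k\oplus\R^m)/O(k)$. So it is stably
the standard inclusion, up to sign.
\end{proof}

For $m$ even, $D^2(S^m)\simeq S^{2m}\vee S^{2m+1}$. Fix a class
$q\in\pi_{2m+1}D^2(S^m)$ of degree one on the top cell. It defines a natural
operation $Q\colon\pi_m\to\pi_{2m+1}$ on $E_2$ ring spectra.

Let $F_k$ be the free $E_k$ ring spectrum on a class $x$ of degree $10$. If $R$
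is obtained from $F_k$ by attaching an $E_k$-cell of dimension $d\ge20$, then $R$
has a filtration with associated graded the free $E_k$ ring spectrum on
$S^{10}\vee S^d$. Hence
\begin{equation}\label{e:skeleton}
\bigl(S\vee S^{10}\vee D^k(S^{10})\bigr)\cup e^d\longrightarrow R
\end{equation}
is an isomorphism on homotopy groups in degrees at most $28$.

\begin{thm}\label{t:E2}
Let $R$ be obtained from $F_2$ by attaching an $E_2$-cell along
$x^2-\bar\kappa$. Then the unit $R\to\THH(R)$ has no retraction, even as a map of
spectra.
\end{thm}

\begin{proof}
Since $x^2$ is the inclusion of a wedge summand of $D^2(S^{10})$, the sphere $S$
is a retract of the source of \eqref{e:skeleton}. So $\eta\bar\kappa$ is not
divisible by $2$ in $\pi_{21}R$.

The class $x$ gives an $E_1$ ring map $F_1\to R$. The quadratic summand of
$\THH(F_1)$ is $\Conf_2(S^1)_+\wedge_{\Sigma_2}S^{20}\simeq D^2(S^{10})$
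\cite[\S5]{AF}. Rotating a pair of antipodal points shows that
$\sigma(x^2)=\pm b_2$ in this summand. In $P_{10}^{12}$ the top cell is attached
to the middle cell by degree $2$, and $Sq^2$ is nonzero on the bottom class
because $\binom{10}{2}$ is odd. By Lemma~\ref{l:attach}, $\sigma(x^2)$ is the sum
of $\eta x^2$ and a multiple of $2$. In $\THH(R)$ we have
$\sigma(x^2)=\sigma(\bar\kappa)=0$. Hence $\eta\bar\kappa$ is divisible by $2$ in
$\pi_{21}\THH(R)$.
\end{proof}

For an $E_3$ ring spectrum $R$ and $x\in\pi_mR$, write $[x,x]\in\pi_{2m+2}R$ for
the image of $b_3$. The next proof starts as that of
\cite[Proposition 5.9]{AR}, but takes place in homotopy and keeps track of the
bracket.

\begin{lem}\label{l:square}
Let $R$ be an $E_3$ ring spectrum and let $x\in\pi_mR$, with $m$ even. Then
$$
\sigma Q(x)\equiv(\sigma x)^2\pm[x,x]
$$
in $\pi_{2m+2}\THH(R)$, modulo the subgroup generated by $\eta x\,\sigma x$ and
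$\eta^2x^2$.
\end{lem}

\begin{proof}
Write $T=\THH(R)$, and $\{-,-\}$ for the Browder bracket of an $E_2$ ring
spectrum. The adjoint of the circle action is an $E_2$ ring map
$$
T\to F(S^1_+,T)\simeq T\vee F(S^1,T)\,.
$$
It takes $x$ to $x+y$, where $y\in\pi_mF(S^1,T)$ is adjoint to $\sigma x$. So
$\sigma Q(x)$ is, up to sign, the second component of $Q(x+y)$.

The cross term in $D^2(S^m\vee S^m)$ is $S^1_+\wedge S^{2m}$. The corresponding
component of $q$ is its transfer, which has degree $\pm1$ on the top cell. Hence
$$
Q(x+y)=Q(x)+Q(y)\pm\{x,y\}+e\,\eta xy
$$
for some integer $e$. The class $Q(x)$ lies in the first summand. The classes
$\{x,y\}$ and $xy$ are adjoint to $\pm\{x,\sigma x\}$ and $\pm x\,\sigma x$. The
class $Q(y)$ is adjoint to the composite
$$
S^{2m+2}\xrightarrow{\ \Sigma q\ }\Sigma D^2(S^m)\longrightarrow D^2(S^{m+1})
\longrightarrow T\,.
$$
The middle map is the standard map
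$\Sigma^{m+1}P_m^{m+1}\to\Sigma^{m+1}P_{m+1}^{m+2}$, which takes the top cell to
the bottom cell. The latter generates $\pi_{2m+2}D^2(S^{m+1})=\Z/2$, and
represents the square. So $Q(y)$ is adjoint to $(\sigma x)^2$.

It remains to compute $\{x,\sigma x\}$. Keep one copy of $x$ at a point $*$ of
$S^1\times\{0\}$, and let a second copy move in the complement. This defines a
map
$$
(S^1\times\R^2\smallsetminus *)_+\wedge S^{2m}\longrightarrow T\,.
$$
The complement is homotopy equivalent to $S^2\vee S^1$, where $S^2$ is a small
sphere about $*$ and $S^1$ is a circle $S^1\times\{z\}$. Thus its unreduced
second stable homotopy group is $\Z\oplus\Z/2\oplus\Z/2$, and the three
generators give the classes $\pm[x,x]$, $\eta x\,\sigma x$ and $\eta^2x^2$. The
bracket $\{x,\sigma x\}$ is given by the stable top cell of the torus
$S^1\times\{z:|z|=1\}$. This torus bounds a solid torus with $*$ in its interior,
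so it is homologous to the small sphere. Hence $\{x,\sigma x\}\equiv\pm[x,x]$
modulo the stated subgroup.
\end{proof}

\begin{thm}\label{t:E3}
Let $R$ be obtained from $F_3$ by attaching an $E_3$-cell along
$Q(x)-\eta\bar\kappa$. Then no ring homomorphism $\pi_*\THH(R)\to\pi_*R$ is a
retraction of the unit. In particular, the $R$-algebra $\THH(R)$ admits no Hopf
algebra structure in the homotopy category.
\end{thm}

\begin{proof}
We define a map $g$ from the source of \eqref{e:skeleton} to $\tmf$. It is the
unit on $S$ and zero on $S^{10}$. On $D^3(S^{10})=\Sigma^{10}P_{10}^{12}$ it
collapses the bottom cell, and is then an extension of $\eta\bar\kappa$ over
$$
\Sigma^{10}P_{11}^{12}=S^{21}\cup_2e^{22}\,.
$$
Since $g(Q(x))=\eta\bar\kappa$, this extends over the attached cell. So $g$ is
defined on $\pi_iR$ for $i\le28$. It annihilates the $\pi_*S$-multiples of $x$
and of $x^2$.

The group $\pi_{22}(S^{21}\cup_2e^{22})=\Z/2$ is generated by $\eta$ on the
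bottom cell. The image of $b_3$ in it is nonzero, by Lemma~\ref{l:attach}, since
$\binom{11}{2}$ is odd and so $Sq^2$ acts nontrivially in $P_{11}^{13}$. Therefore
$$
g([x,x])=\eta^2\bar\kappa\ne0\,.
$$

Suppose that $\epsilon$ is a multiplicative retraction, and put
$u=\epsilon(\sigma x)$. By \eqref{e:skeleton} we can write $u=\alpha+e\,\eta x$,
with $\alpha\in\pi_{11}S$ and $e\in\Z$. We have
$\sigma Q(x)=\sigma(\eta\bar\kappa)=0$. Applying $\epsilon$ to
Lemma~\ref{l:square} gives $[x,x]\equiv\pm u^2$ modulo $\eta xu$ and $\eta^2x^2$.
Hence $[x,x]\equiv\pm\alpha^2$ modulo $\pi_*S$-multiples of $x$ and $x^2$. But
$g(\alpha^2)=0$, since $\pi_{11}\tmf=0$. This is a contradiction.
\end{proof}

\section{The real image-of-$J$}

We finish with a case where flatness fails. In place of the coproduct we use
that certain ideals become trivial algebras after smashing with $H$. A nonunital
$E_\infty$ algebra is \emph{trivial} if it is the augmentation ideal of a split
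square-zero extension. For a graded vector space $V$, let $H\vee V$ be the split
square-zero extension of $H$ with homotopy ring $\F_p\oplus V$.

\begin{lem}\label{l:trivial}
Let $\kappa\colon R\to R'$ be a map of commutative $S$-algebras, with fiber $I$.
Suppose that $I$ is $m$-connective for some $m\ge1$, and that $H^*(I)$ is
generated as an $A$-module by $H^m(I)$. Then the inclusion in $H_*(R)$ of any
graded subspace $V\subset\ker(\kappa_*)$ is realized by a map
$H\vee V\to H\wedge R$ of commutative $H$-algebras.
\end{lem}

\begin{proof}
The fiber $I$ is a nonunital $E_\infty$ ring spectrum, and so is its truncation
$\tau_{\le m}I$. If $X$ and $Y$ are Eilenberg--Mac\,Lane spectra concentrated in
degree $m\ge1$, then the space of maps $X^{\wedge k}\to Y$ is contractible for
$k\ge2$. So their nonunital $E_\infty$ structures are trivial, and every map
between them is an algebra map. We obtain an algebra map from $I$ to the trivial
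algebra $Y=\Sigma^mH(\pi_mI/p)$. By hypothesis it is injective in homology.

Choose a linear retraction $H_*(Y)\to H_*(I)$. It defines a map from the trivial
$H$-algebra $H\wedge Y$ to the trivial $H$-algebra on $H_*(I)$. The composite
with $H\wedge I\to H\wedge Y$ is an equivalence. Thus $H\wedge I$ is a trivial
nonunital $E_\infty$ $H$-algebra.

Now lift $V$ linearly to $H_*(I)$. This gives nonunital algebra maps
$V\to H\wedge I\to H\wedge R$, with trivial source, and we adjoin a unit.
\end{proof}

Let $p=2$, and complete all spectra at $2$, which does not affect homology. Let
$j$ be the connective real image-of-$J$ spectrum of \cite[\S7]{AR}. We need the
following facts from that paper.

\begin{enumerate}
\item There is a map $\kappa\colon j\to ko$ of commutative $S$-algebras with
fiber $\Sigma^{-1}bspin$. The $A$-module $H^*(bspin)$ is cyclic on a class of
degree $4$ \cite[7.1, 7.5]{AR}.
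\item The $A$-module $H^*(j)$ is generated by classes of degrees $0$ and $7$. It
vanishes in degrees $1$ through $6$, and has rank one in degree $7$
\cite[Lemma 7.10(c)]{AR}.
\item The image of $\kappa_*$ in $H_*(ko)\subset A_*$ is
$$
H_*(\tmf)=P(\bar\xi_1^8,\bar\xi_2^4,\bar\xi_3^2,\bar\xi_k\mid k\ge4)\,.
$$
Its kernel has square zero, and is free over the image on a graded vector space
$V$ \cite[Proposition 7.12(c)]{AR}. This has a basis in degrees
$$
7,\ 9,\ 10,\ 11,\ 12,\ 13,\ 13,\ 14,\ 15,\ 16,\ 16,\ 17,\ 18,\ 19,\ 20,\ 22,\ 23\,.
$$
\item We have
$HH_q(\F_2\oplus V)\cong(V^{\otimes q})^{C_q}\oplus(V^{\otimes(q+1)})_{C_{q+1}}$,
where the cyclic groups permute the factors \cite[Lemma 7.14]{AR}.
\end{enumerate}
In (4), the product is the shuffle product on the normalized chains
$a[v_1|\cdots|v_q]$, with $a\in\F_2\oplus V$ and $v_i\in V$.

Write $Q_1(x)=Q^{|x|+1}(x)$ for the first Dyer--Lashof operation after the
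square. Choose lifts $x_1,x_2,x_3,x_4\in H_*(j)$ of
$\bar\xi_1^8,\bar\xi_2^4,\bar\xi_3^2,\bar\xi_4$, and put $x_{k+1}=Q_1(x_k)$ for
$k\ge4$. Since $Q_1(\bar\xi_k)=\bar\xi_{k+1}$ \cite[III.2.2]{BMMS}, fact (3)
gives
$$
H_*(j)=P(x_k\mid k\ge1)\otimes(\F_2\oplus V)\,.
$$

\begin{lem}\label{l:Q1}
We have $Q_1(x_k)=0$ for $k=1,2,3$.
\end{lem}

\begin{proof}
Let $D=\tau_{\le7}(H\wedge j)$. This is a commutative $H$-algebra with
$\pi_*D=E(b)$ and $|b|=7$. The commutative $S$-algebra map $j\to D$ is onto in
cohomology, by (2). So it embeds $H_*(j)$ in $H_*(D)=A_*\otimes E(b)$, compatibly
with Dyer--Lashof operations.

The extended square of $S^7$ is $14$-connective, so every map from it to $D$ is
null. Hence the spherical class $b\in H_7(D)$ has $b^2=0$ and $Q_1(b)=0$. The
image of $x_k$ is $a+a'b$, where $a,a'\in A_*$ and $a=\kappa_*(x_k)$ is a square.
The Cartan formula gives $Q_1(a)=0$ and
$Q_1(a'b)=Q_1(a')b^2+(a')^2Q_1(b)=0$.
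\end{proof}

\begin{thm}\label{t:j}
{\rm(a)} The B\"okstedt spectral sequence for $j$ at $p=2$ collapses at the
$E^2$-term.

{\rm(b)} There is an isomorphism of $H_*(j)$-algebras
$$
H_*(\THH(j))\cong P(x_k\mid k\ge1)\otimes E(\sigma x_1,\sigma x_2,\sigma x_3)
\otimes P(\sigma x_4)\otimes HH_*(\F_2\oplus V)\,,
$$
with $\sigma x_1,\dots,\sigma x_4$ in degrees $9$, $13$, $15$ and $16$.

{\rm(c)} Neither the algebra $E^2_{**}(j)$ nor the algebra $H_*(\THH(j))$ admits
the structure of a graded $H_*(j)$-Hopf algebra.
\end{thm}

The first three factors in (b) form the algebra $H_*(\THH(\tmf))$ of
\cite[Theorem 6.2(b)]{AR}.

\begin{proof}
(a) By the K\"unneth formula,
$$
E^2_{**}(j)=P(x_k\mid k\ge1)\otimes E(\sigma x_k\mid k\ge1)\otimes
HH_*(\F_2\oplus V)\,.
$$
By (1), Lemma~\ref{l:trivial} applies to $\kappa$ with $m=3$. It gives a map
$H\vee V\to H\wedge j$ of commutative $H$-algebras. Taking Hochschild homology
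over $H$ gives a ring map
$$
HH(H\vee V)\longrightarrow HH(H\wedge j)=H\wedge\THH(j)
$$
that preserves the skeleton filtrations.

The algebra $H\vee V$ is modeled by the commutative differential graded algebra
$\F_2\oplus V$ with zero differential. So the spectral sequence of the source
collapses, and its homotopy ring is $HH_*(\F_2\oplus V)$ with the shuffle
product. Hence the last tensor factor of $E^2_{**}(j)$ consists of infinite
cycles. The remaining algebra generators lie in filtration at most one, so they
are infinite cycles as well.

(b) We have just obtained a ring map $HH_*(\F_2\oplus V)\to H_*(\THH(j))$. By
\cite[Proposition 5.9]{AR}, $(\sigma x)^2=\sigma Q_1(x)$ for all $x\in H_*(j)$.
Thus $(\sigma x_k)^2=0$ for $k\le3$, by Lemma~\ref{l:Q1}, and
$(\sigma x_k)^2=\sigma x_{k+1}$ for $k\ge4$.

Since $H_*(\THH(j))$ is commutative, it receives an $H_*(j)$-algebra map from the
stated tensor product. By binary expansion, the powers of $\sigma x_4$ go to the
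square-free monomials in the $\sigma x_k$ with $k\ge4$. So a basis of the source
maps to classes that represent a basis of $E^\infty=E^2$, and the map is an
isomorphism.

(c) Let $L$ be either algebra. A Hopf algebra structure on $L$ would make
$\bar L=\F_2\otimes_{H_*(j)}L$ a connected graded Hopf algebra over $\F_2$.
Suppose that $y,z\in\bar L$ are homogeneous of positive degree, and linearly
independent modulo decomposables. Projecting both tensor factors to the
indecomposables takes $\psi(yz)$ to $y\otimes z+z\otimes y\ne0$. So $yz\ne0$.

We exhibit such a pair with $yz=0$. For $u,v,w\in V$, the chain $u[v|w]$ is a
cycle, and the product of any two such cycles is zero because $V^2=0$. Define a
map from the normalized $2$-chains to the exterior power $\bigwedge^3V$ by
$$
1[v|w]\mapsto0\,,\qquad u[v|w]\mapsto u\wedge v\wedge w\,.
$$
It vanishes on the boundaries $u[v|w]+w[u|v]$. The decomposables in
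$HH_2(\F_2\oplus V)$ are spanned by classes of the form $a([v|w]+[w|v])$ and
$u[v|v]$, and it vanishes on these too.

Thus the classes $u[v|w]$ span a space of dimension at least $\binom{17}{3}$ in
the indecomposables of $HH_*(\F_2\oplus V)$. The same holds in $\bar L$, by the
tensor decompositions in (a) and (b). Any two independent classes of this form
give the contradiction.
\end{proof}

\begin{rem}
Lemma~\ref{l:trivial} also applies to $ju\to ku$ at $p=2$, and to $ju\to\ell$ at
odd primes. There $V$ is spanned by a single odd-degree class $b$, and one gets a
ring map from the divided power algebra $\Gamma(\sigma b)$ to $H_*(\THH(ju))$.
This gives a short proof that the divided power classes are infinite cycles and
have no multiplicative extensions, which is the main step in
\cite[Proposition 7.13 and Theorem 7.15]{AR}.
\end{rem}

\end{document}
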